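\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calv}{\mathcal V}
\newcommand{\calt}{\mathcal T}
\newcommand{\calO}{\mathcal O}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\bL}{\mathbb L}
\newcommand{\tX}{\widetilde X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}

\title[Natural line bundles and their canonical twists]{A formula for the cohomology of natural line bundles and their canonical twists on generic normal surface singularities}
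\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tX$ be a generic resolution with dual graph $\calt$, let $Z$ be an effective cycle and let $Z'$ be a Chern class. For rational homology sphere links, Nagy showed that $h^1(\calO_Z(Z'))$ can be computed from $\calt$ by a recursive algorithm.

We give an explicit formula for this number, valid for every $Z$, every $Z'$ and every graph, including graphs with cycles and curves of positive genus. It is the sharp lower bound over all analytic structures. We then extend the formula to the line bundles $mK+A$, where $m$ is any rational number and $A$ is any rational cycle. As an application we compute the plurigenera of Kn\"oller and Watanabe for generic singularities.
\end{abstract}

\maketitle

\section{Introduction}

Let $\calt$ be a resolution graph, and let $\tX$ be a good resolution of a complex normal surface singularity with this graph. Fix an effective cycle $Z$ and a Chern class $Z'=\sum_vZ'_vE_v\in L'$. We study the cohomology of the natural line bundle $\calO_Z(Z')$ when the analytic structure is generic. The starting point is a theorem of Nagy and N\'emethi.

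\begin{theorem}[\cite{NN2}]\label{th:NN}
Assume that the link is a rational homology sphere, that $\tX$ is generic, and that $Z'_v<0$ on the support of $Z$. Then
\[
h^1(\calO_Z(Z'))=\chi(-Z')-\min_{0\le l\le Z}\chi(-Z'+l).
\]
\end{theorem}

The right hand side is $h^1$ of a generic line bundle with Chern class $Z'$ \cite{NN1}. The identity fails for general $Z'$. Formulas are known in some further cases, among them $Z'=0$ and $Z\gg0$ \cite{NN2}, and the case when $\calO_Z(Z')$ is a generic point of the image of an Abel map \cite{NN3}. Nagy treated arbitrary $Z$ and $Z'$, using the relatively generic structures of \cite{R}.

\begin{theorem}[\cite{N}]\label{th:Nagy}
If the link is a rational homology sphere and $\tX$ is generic, then a combinatorial algorithm computes $h^1(\calO_Z(Z'))$ from $\calt$, $Z$ and $Z'$.
\end{theorem}

The algorithm is a nested recursion through subcycles and blow-ups, and it does not give an explicit expression. Our first result is such an expression, with no hypothesis on the link.

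For an arbitrary link, call a line bundle $\calL$ on $\tX$ \emph{natural} if $\calL^{n}\cong\calO_{\tX}(nZ')$ for some $n\ge1$, where $Z'=c_1(\calL)$. The $n$-th roots of the section $1$ span a rank one local system $\bL$ on the complement of the exceptional curve $E$. Call a connected set $I$ of vertices \emph{admissible} if
\begin{enumerate}
\item[(i)] $Z'_v\in\Z_{\ge0}$ for every vertex $v$ in $I$ or adjacent to $I$, and
\item[(ii)] $\bL$ has trivial monodromy in a small neighbourhood of $\bigcup_{v\in I}E_v$.
\end{enumerate}
Condition (ii) follows from (i) if the link is a rational homology sphere, or if $Z'$ is integral and $\calL=\calO_{\tX}(Z')$. For an integral cycle $l\geq 0$ put
\[
\eps_\calL(l)=\text{the number of admissible connected components of the subgraph }\{v: l_v>Z'_v\}.
\]

\begin{theorem}\label{th:A}
Let $\calt$ be any resolution graph, $Z$ an effective cycle, and $\calL$ a natural line bundle with Chern class $Z'$. For every analytic structure,
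\[
h^1(Z,\calL)\ \ge\ \chi(-Z')-\min_{0\le l\le Z}\{\chi(-Z'+l)-\eps_\calL(l)\},
\]
and equality holds if $\tX$ is generic.
\end{theorem}

If $Z'_v<0$ on the support of $Z$, then $\eps_\calL=0$ and we recover Theorem \ref{th:NN}. The function being minimised is submodular, so the numbers in Theorem \ref{th:Nagy} can be computed in time polynomial in $\sum_vZ_v$ and the size of $(\calt,Z')$; see Corollary \ref{cor:poly}.

The canonical bundle $\Omega^2=\calO_{\tX}(K)$ is natural only for $\Q$-Gorenstein singularities. Our second result covers all twists of natural line bundles by its rational powers. For $m\in\Q$ and a rational cycle $A$, say that a line bundle $\calL$ has \emph{type $(m,A)$} if
\begin{equation}\label{eq:type}
\calL^{n}\cong\calO_{\tX}(nmK+nA)
\end{equation}
for some $n\geq1$ such that $nm$ and $nA$ are integral. The case $m=0$ is Theorem \ref{th:A}, and the case $m=1$ is Serre dual to it. Recall that a cycle $W>0$ is \emph{minimally elliptic} if $\chi(W)=0$ and $\chi(l)>0$ for $0<l<W$ \cite{La77}.

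\begin{theorem}\label{th:B}
Let $\calt$ be any resolution graph, $Z$ an effective cycle, and $\calL$ a line bundle of type $(m,A)$ with $m\ne0,1$. Put $l'=c_1(\calL)=A-mZ_K$. Let $\eps_\calL(l)$ be the number of connected components $W$ of the rational cycle $(l-A)/(1-m)$ such that $W$ is integral, $0<W\le l$, and
\begin{enumerate}
\item[(a)] if $m\ne\frac12$: $W$ is minimally elliptic and $\calL(W-l)|_W$ is trivial;
\item[(b)] if $m=\frac12$: $\calL(W-l)|_W$ is a square root of the dualizing sheaf $\omega_W$, with odd $h^0$.
\end{enumerate}
For every analytic structure,
\[
h^1(Z,\calL)\ \ge\ \chi(-l')-\min_{0\le l\le Z}\{\chi(-l'+l)-\eps_\calL(l)\},
\]
and equality holds if $\tX$ is generic.

Conditions (a) and (b) are deformation invariant. If the link is a rational homology sphere, or if \eqref{eq:type} holds with $n=1$, then (a) just says that $W$ is minimally elliptic. If the link is a rational homology sphere, then (b) says that $(W^2-R^2)/8$ is odd, where $R$ is the sum of the curves having odd multiplicity in $W$.
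\end{theorem}

This determines the plurigenera of Kn\"oller \cite{Kn} and Watanabe \cite{Wa},
\[
\gamma_m=\dim\frac{H^0(\tX\setminus E,\calO(mK))}{H^0(\tX,\calO(mK))},\qquad
\delta_m=\dim\frac{H^0(\tX\setminus E,\calO(mK))}{H^0(\tX,\calO(mK+(m-1)E))}.
\]

\begin{cor}\label{cor:pluri}
Let $m\ge2$ be an integer and let $\tX$ be generic, with any graph. Put $\iota=1$ if the singularity is minimally elliptic, and $\iota=0$ otherwise. Then, with $u$ running over integral cycles,
\begin{align*}
\gamma_m&=\min_{u\ge0}\chi(mZ_K+u)-\min_{u}\chi(mZ_K+u)+\iota,\\
\delta_m&=\min_{u\ge-(m-1)E}\chi(mZ_K+u)-\min_{u}\chi(mZ_K+u)+\iota.
\end{align*}
\end{cor}

The proofs use neither Abel maps nor Theorems \ref{th:NN} and \ref{th:Nagy}. We show that on a generic $\tX$ a Wronskian of a section and a Serre dual section vanishes, and we solve the resulting differential equation. The idea of testing genericity by regluing $\tX$ and taking residues comes from \cite{NN2}. For smooth curves, the analogous Wronskians appear in the work of Arbarello and Cornalba on the Petri map \cite{AC} and of Nagaraj on theta characteristics \cite{Ng}. Lemma \ref{lem:move} is a counterpart, on non-reduced curves, of Polishchuk's tangent space computation for effective $r$-spin curves \cite{Po}. The parity computation uses Mumford's method \cite{Mu}.

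\section{Preliminaries}

\subsection{The resolution and its topological invariants}
We regard $\tX$ as a germ along the simple normal crossing curve $E=\bigcup_{v\in\calv}E_v$. Let $L$ be the lattice of integral cycles and $L'\subset L\otimes\Q$ its dual. The support $|l|$ of a rational cycle is viewed both as a curve and as a set of vertices. The connected components of $l$ are its restrictions to the connected components of $|l|$. For $I\subset\calv$ we put $E_I=\bigcup_{v\in I}E_v$, and we write $\overline I$ for $I$ together with its neighbours.

Let $Z_K=-c_1(\Omega^2)$ and $\chi(x)=-(x,x-Z_K)/2$. If $c_1(\calL)=l'$ and $0\le l\le Z$, then $\chi(\calL|_l)=\chi(-l'+l)-\chi(-l')$. Hence
\begin{equation}\label{eq:RR}
h^1(Z,\calL)\ \ge\ h^1(l,\calL)=\chi(-l')-\chi(-l'+l)+h^0(l,\calL).
\end{equation}

\subsection{Analytic invariants}
For a cycle $W>0$ and a line bundle $\calM$, put $\calM^\vee=\Omega^2(W)\otimes\calM^{-1}$. We have $\omega_W=\Omega^2(W)|_W$, and $H^0(W,\calM^\vee)$ is dual to $H^1(W,\calM)$. A section on $W$ is \emph{regular} if it has no fixed components, that is, if its restriction to each $E_v\subset|W|$ is nonzero. Locally, a regular section is not a zero divisor. The next two lemmas are standard.

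\begin{lemma}\label{lem:coh}
For any $Z$ and $\calL$ there is a cycle $0\le l\le Z$ with $h^1(l,\calL)=h^1(Z,\calL)$, such that either $l=0$ or $\omega_l\otimes\calL^{-1}$ has a regular section.
\end{lemma}
\begin{proof}
Take $l$ minimal with $h^1(l,\calL)=h^1(Z,\calL)$. The sections of $\omega_l\otimes\calL^{-1}$ vanishing on $E_v\subset|l|$ form a subspace of dimension $h^1(l-E_v,\calL)<h^1(l,\calL)$.
\end{proof}

\begin{lemma}\label{lem:minell}
A cycle $W>0$ is minimally elliptic if and only if $\omega_W\cong\calO_W$ and $h^0(\calO_W)=1$.
\end{lemma}
\begin{proof}
Let $W$ be minimally elliptic. For $0<l<W$ the bundle $\omega_l$ has degree $-2\chi(l)<0$, so it has no regular section. By Lemma \ref{lem:coh}, $h^1(\calO_l)=0$ for all such $l$. Thus every nonzero section of $\omega_W$ is regular, and it has no zeros because the degree is zero. Such sections exist, since $h^0(\omega_W)=h^0(\calO_W)$.

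Conversely, the two conditions give $\chi(W)=0$. For $0<l<W$, the space $H^0(\omega_l)$ consists of the sections of $\omega_W$ vanishing on $W-l$, so it is zero. Hence $\chi(l)=h^0(\calO_l)>0$.
\end{proof}

\subsection{Roots of line bundles}\label{ss:roots}
Let $Y$ be $\tX$ or a cycle. Global units on $Y$ have roots of all orders. By the Kummer sequence, the $n$-torsion of $\Pic(Y)$ is $H^1(Y,\Z/n)$, and a line bundle has an $n$-th root exactly when all its degrees are divisible by $n$. So roots extend uniquely along small deformations, and triviality of a torsion line bundle is deformation invariant. If the link is a rational homology sphere, then $\Pic(Y)$ is torsion free, and there is exactly one bundle of type $(m,A)$ whenever $A-mZ_K\in L'$.

At a point $q\in E_v$ we always use coordinates $(x,y)$ with $E_v=\{x=0\}$. If $q$ lies on a second curve $E_w$, we take $E_w=\{y=0\}$. Otherwise the $w$-coefficient of any cycle is understood to be $0$. A bundle $\calM$ of type $(m,A)$, with a fixed isomorphism \eqref{eq:type}, has the local generator
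\[
e=x^{-A_v}y^{-A_w}(dx\wedge dy)^m,
\]
defined up to a root of unity by its $n$-th power. The bundle $\calM^\vee$ has type $(1-m,W-A)$. We normalise its generator $e^\vee$ by $ee^\vee=x^{-W_v}y^{-W_w}dx\wedge dy$.

Let $\theta$ be a local vector field tangent to $E$. Its flow acts on $\calO(nmK+nA)$, and by continuity on the root $\calM$. The derivative of this action is
\begin{equation}\label{eq:Lie}
D_\theta(fe)=\Big(\theta f+\big(m\operatorname{div}\theta-A_v\tfrac{\theta x}{x}-A_w\tfrac{\theta y}{y}\big)f\Big)e .
\end{equation}
The operator $D_\theta$ preserves $\calM(-W)$, so it acts on $\calM|_W$.

\subsection{Residues}
Let $\xi$ be a section of $\omega_W$ with poles at finitely many smooth points of $E$. For $q\in E_v\subset |W|$, let $\Res_{q,v}\xi$ be the coefficient of $x^{-1}y^{-1}dx\wedge dy$ in $\xi$. Up to a constant factor, it is the integral of a lift of $\xi$ over a torus $|x|=\rho'$, $|y|=\rho$, with $\rho'\ll\rho\ll1$; compare \cite{La72}. The residue theorem on $W_vE_v$ reads
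\begin{equation}\label{eq:res}
\sum_{q\in E_v}\Res_{q,v}\xi=0.
\end{equation}
Only the poles of $\xi$ and the nodes of $|W|$ contribute. The two residues at a node are opposite, so the residues at the poles of $\xi$ add up to zero.

\section{Generic analytic structures on surface singularities}

\subsection{Genericity}\label{ss:gen}
We follow the definition of \cite{NN2}. Fix $Z$, a bundle $\calL$ of type $(m,A)$, and a cycle $\widehat Z\ge Z+2E$. We use two results of Laufer \cite{La73}, valid for every graph and reviewed in \cite[\S3]{NN2}. First, $\widehat Z$ has a locally trivial deformation over a manifold $(Q,0)$ which is complete at every point: every locally trivial deformation of a fibre is locally induced from it. Second, each fibre is a cycle on a good resolution with graph $\calt$.

The restrictions of $\calO(-E_v)$ and $\Omega^2$ to $\widehat Z-E$ are intrinsic to $\widehat Z$. They are the restrictions of the ideal of $E_v$ in $\widehat Z$ and of $\bigwedge^2\Omega^1_{\widehat Z}$. By \S\ref{ss:roots}, after shrinking $Q$, the bundle $\calL|_{\widehat Z-E}$ extends canonically over $Q$. On each fibre it is the restriction of a bundle of type $(m,A)$.

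\begin{definition}
Let $\calM=\calL(-a)$, where $a\geq0$, $W>0$ and $a+W\le Z$. The pair $(W,\calM)$ is \emph{steady} if $h^1(W,\calM)$ is constant near $0\in Q$. The resolution $\tX$ is \emph{generic} for $(Z,\calL)$ if all these finitely many pairs are steady.
\end{definition}

By semicontinuity, the fibres outside a proper closed analytic subset of $Q$ are generic. The same is true for finitely many pairs $(Z,\calL)$ at once. For natural line bundles and rational homology sphere links, these conditions are among those imposed in \cite{NN2,N}.

Let $(W,\calM)$ be steady, and let $\tX_\tau$ be a deformation of $(\tX,E)$ over a disc. By completeness, for small $\tau$ the pair $(W_\tau,\calM_\tau)$ is steady and has the same $h^0$ and $h^1$. By Grauert's theorem, every section $s$ of $\calM|_W$ or $\calM^\vee|_W$ extends to a holomorphic family of sections $s_\tau$.

\subsection{Regluing}
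Let $p\in E_v$ be a smooth point of $E$. Let $\theta=\alpha x\partial_x+\beta\partial_y$, where $\alpha$ and $\beta$ are meromorphic germs at $p$ with poles only along $y=0$. For small $\rho$, cut out the piece $|y|<\rho$ and glue it back by the time $\tau$ flow $\varphi_\tau$ of $\theta$. This flow is defined near the circle $\{x=0,\ |y|=\rho\}$ and preserves $E$. We obtain a deformation $\tX_\tau$ of $(\tX,E)$, called a \emph{regluing}. The flow also glues $\calM$ to a bundle $\calM_\tau$ of the same type. One can reglue at several points simultaneously. Away from the chosen pieces, the family is a product.

A family of sections $s_\tau$ has an inner and an outer part, related by $s^{\rm out}_\tau=\varphi_\tau^*s^{\rm in}_\tau$. Differentiating at $\tau=0$ gives $\dot s^{\rm out}=\dot s^{\rm in}+D_\theta s$. Therefore $\dot s^{\rm out}$ extends to a section $\dot s$ of $\calM|_W$ with poles only at the regluing points, and
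\begin{equation}\label{eq:dot}
\dot s-D_\theta s\quad\text{is holomorphic at }p.
\end{equation}

\subsection{The Wronskian}
Let $\calM$ have type $(m,A)$ and put $B=A-mW$. For sections $s=fe$ of $\calM|_W$ and $t=ge^\vee$ of $\calM^\vee|_W$, define
\[
[s,t]_\theta=(1-m)\,tD_\theta s-m\,sD_\theta t=tD_\theta s-mD_\theta(st).
\]
The divergence terms of \eqref{eq:Lie} cancel, leaving
\begin{equation}\label{eq:bracket}
[s,t]_\theta=\Big((1-m)\,g\,\theta f-m\,f\,\theta g-\big(B_v\tfrac{\theta x}{x}+B_w\tfrac{\theta y}{y}\big)fg\Big)ee^\vee .
\end{equation}
In particular, $[s,t]_\theta$ is $\calO$-linear in $\theta$.

\begin{lemma}\label{lem:key}
Let $(W,\calM)$ be steady, $s\in H^0(W,\calM)$ and $t\in H^0(W,\calM^\vee)$. Then $[s,t]_\theta=0$ in $\omega_W$ for every local vector field $\theta$ tangent to $E$.
\end{lemma}
\begin{proof}
Reglue at one smooth point $p$ of $E$, with $p\in E_v\subset|W|$, using a meromorphic $\theta$. The section $\dot s\,t$ of $\omega_W$ has no pole other than $p$, so its residue at $p$ is zero. By \eqref{eq:dot}, $\Res_{p,v}(tD_\theta s)=0$. The form $D_\theta(st)=d\,i_\theta(st)$ is exact, so it has no residue. Hence $\Res_{p,v}[s,t]_\theta=0$.

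Replace $\theta$ by $x^iy^j\theta$, with $i\ge0$ and $j\in\Z$. By linearity in $\theta$, all the coefficients of $[s,t]_\theta$ vanish. This proves the lemma at the smooth points of $E$. It follows at the other points because $W$ has no embedded points.
\end{proof}

\section{Cohomology of natural line bundles on generic singularities}

Let $\calL$ be natural with Chern class $Z'$. Call a section $s$ of $\calL|_l$ \emph{horizontal} if $D_\theta s=0$ for all local vector fields $\theta$ tangent to $E$.

\begin{lemma}\label{lem:hor}
For any analytic structure, the horizontal sections of $\calL|_l$ form a space of dimension $\eps_\calL(l)$.
\end{lemma}
\begin{proof}
Put $P=\{v:l_v>Z'_v\}$. By \eqref{eq:Lie}, a germ $fe$ at $q$ is horizontal exactly when
\[
xf_x\equiv Z'_vf,\qquad yf_y\equiv Z'_wf\pmod{x^{l_v}y^{l_w}}.
\]
Compare the coefficients. A nonzero solution can exist only if $Z'_v,Z'_w\in\Z_{\ge0}$, and it is then the class of $c\,x^{Z'_v}y^{Z'_w}e$ for a unique constant $c\ne0$. This expression is a section of $\bL$, holomorphic across $E$. Its class is supported on exactly those branches through $q$ which belong to $P$.

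Thus the support of a global horizontal section is open and closed in $E_P$. Let $E_I$ be a connected component of the support. Then $I$ satisfies (i). The local sections of $\bL$ just found glue by uniqueness, so $I$ satisfies (ii).

Conversely, let $I$ be an admissible component of $P$. The sections of $\bL$ near $E_I$ form a line, and they are holomorphic sections of $\calL$ by (i). Their images in $\calL|_l$ are supported on $E_I$, so they extend by zero. Hence each admissible component contributes exactly one dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
Lemma \ref{lem:hor} gives $h^0(l,\calL)\ge\eps_\calL(l)$, so the inequality follows from \eqref{eq:RR}.

Let $\tX$ be generic, and choose $l$ as in Lemma \ref{lem:coh}. By \eqref{eq:RR}, it suffices to prove $h^0(l,\calL)=\eps_\calL(l)$. This is clear if $l=0$. Otherwise let $t$ be a regular section of $\omega_l\otimes\calL^{-1}$. For $s\in H^0(l,\calL)$, Lemma \ref{lem:key} with $m=0$ gives $tD_\theta s=0$. Since $t$ is not a zero divisor, $s$ is horizontal. Now apply Lemma \ref{lem:hor}.
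\end{proof}

\begin{example}
The correction to Theorem \ref{th:NN} can be arbitrarily large, even for $Z\ge E$. Take minimally elliptic cycles $W_1,\dots,W_k$ supported on disjoint trees of rational curves. Join each tree by one edge to a very negative rational curve $E_0$. Put $Z=E_0+\sum_iW_i$ and $Z'=E_0$. Every section of a bundle with Chern class $Z'$ vanishes on $E_0$. So $h^0(\calO_Z(Z'))=\sum_ih^0(\calO_{W_i})=k=\eps_\calL(Z)$, whereas the generic bundle with this Chern class has no sections.
\end{example}

\begin{cor}\label{cor:poly}
The function $F(l)=\chi(-Z'+l)-\eps_\calL(l)$ is submodular. In the setting of Theorem \ref{th:Nagy}, $h^1(\calO_Z(Z'))$ can be computed in time polynomial in $\sum_vZ_v$ and the size of $(\calt,Z')$.
\end{cor}
\begin{proof}
Let $u\ne v$. A section of $\calL$ on $l+E_u$ and a section on $l+E_v$ glue to a section on $l+E_u+E_v$ when they agree on the intersection of the two schemes. The ideal of $l$ in this intersection has length $(E_u,E_v)$. Horizontal sections glue to horizontal ones, so
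\[
\eps_\calL(l+E_u)+\eps_\calL(l+E_v)\le\eps_\calL(l+E_u+E_v)+\eps_\calL(l)+(E_u,E_v).
\]
This is equivalent to $F(l+E_u)+F(l+E_v)\ge F(l+E_u+E_v)+F(l)$, which is submodularity. The box $0\le l\le Z$ is a lattice of subsets of a set with $\sum_vZ_v$ elements. A submodular function on such a lattice can be minimised in polynomial time \cite{Sch}.
\end{proof}

\section{Cohomology of canonical twists on generic singularities}

For $m\neq0,1$, the equation $[s,t]_\theta=0$ is no longer a condition on one of the sections alone. To solve it, we first show that regluing can move the zeros of $s$ almost freely.

\begin{lemma}\label{lem:move}
Let $(W,\calM)$ be steady, with $\calM$ of type $(m,A)$ and $m\ne0$. Let $s\in H^0(W,\calM)$ and $t\in H^0(W,\calM^\vee)$ be regular. Let $\sigma$ be a germ of a section of $\calM|_W$ at $q\in E_v\subset|W|$, with $\Res_{q,v}(\sigma t)=0$. Then there are a regluing away from $q$ and a family $s_\tau$ extending $s$, such that $\dot s\equiv\sigma$ modulo $\mathfrak m_q^2$.
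\end{lemma}

The residue condition is automatic unless $q$ is a node of $|W|$.

\begin{proof}
On each $E_u\subset|W|$ choose a smooth point $p_u\ne q$ of $E$ at which $st$ does not vanish. Transversal cuts at these points form an ample divisor on $W$. By Serre vanishing, $\calM|_W$ has a section $\widetilde\sigma$, with poles only at the $p_u$, which agrees to high order with $\sigma$ at $q$ and with $0$ at the nodes of $|W|$ other than $q$. The residues of $\widetilde\sigma t$ at all the nodes vanish. By \eqref{eq:res}, so does its residue at each $p_u$.

Integrate $\widetilde\sigma t$ term by term near $p_u$. Use the variable $y$ for the terms with a simple pole in $x$, and the variable $x$ for the others. Since the residue is zero, this gives
\[
\widetilde\sigma t=d\big(x^{-W_u}(h_1x\,dy-h_2\,dx)\big),
\]
where $h_1,h_2$ have poles only along $y=0$. For $\theta=\alpha x\partial_x+\beta\partial_y$ we have
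\[
i_\theta(st)=fg\,x^{-W_u}(\alpha x\,dy-\beta\,dx),
\]
and $fg$ is a unit. So there is a field $\theta_u$ with $mD_{\theta_u}(st)=\widetilde\sigma t$. Lemma \ref{lem:key} gives $tD_{\theta_u}s=mD_{\theta_u}(st)$. Hence $D_{\theta_u}s=\widetilde\sigma$ near $p_u$.

Reglue with all the $\theta_u$ simultaneously, and extend $s$ to a family $s_\tau$. By \eqref{eq:dot}, $s'=\dot s-\widetilde\sigma$ is a global holomorphic section. Extend it to a family $s'_\tau$. Then $s_\tau-\tau s'_\tau$ has derivative $\widetilde\sigma$.
\end{proof}

\begin{prop}\label{prop:core}
Let $(W,\calM)$ be steady, with $W$ connected and $\calM$ of type $(m,A)$, where $m\ne0,1$. Assume that $\calM|_W$ and $\calM^\vee|_W$ both have regular sections. Then:
\begin{enumerate}
\item $A$ and $mW$ agree on $\overline{|W|}$;
\item if $m\ne\frac12$, then $\calM|_W\cong\omega_W\cong\calO_W$ and $h^0(W,\calM)=1$;
\item if $m=\frac12$, then $\calM^2|_W\cong\omega_W$ and $h^0(W,\calM)=1$.
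\end{enumerate}
\end{prop}
\begin{proof}
Let $s=fe$ and $t=ge^\vee$ be regular sections, and let $B=A-mW$. The hypotheses are symmetric under the exchange of $(\calM,m,B,s)$ and $(\calM^\vee,1-m,-B,t)$. By \S\ref{ss:gen} they persist after a small regluing, with $s_\tau,t_\tau$ in place of $s,t$.

\smallskip
\emph{Step 1: proof of (1).}
Let $q\in E_v\subset|W|$. By Lemma \ref{lem:key}, the expression \eqref{eq:bracket} vanishes. Restrict it to $E_v$. The choice $\theta=x\partial_x$ gives $B_v=0$. The choice $\theta=y\partial_y$ gives
\begin{equation}\label{eq:ord}
(1-m)\ord_q(s|_{E_v})-m\ord_q(t|_{E_v})=B_w.
\end{equation}
Suppose that $q\in E_w$ with $w\notin|W|$. Then $q$ is not a node of $|W|$. By Lemma \ref{lem:move}, a small regluing achieves $s(q)\ne0$. The same lemma applies to $t$, since $m\ne1$. So a second, smaller regluing also achieves $t(q)\ne0$. The cycle $B$ has not changed, and \eqref{eq:ord} gives $B_w=0$.

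This proves (1). The right hand side of \eqref{eq:ord} is therefore always zero. In particular $s$ and $t$ vanish at the same points.

\smallskip
\emph{Step 2: proof of (2).}
By symmetry we may assume $m>\frac12$. Then $0<|(1-m)/m|<1$. By \eqref{eq:ord}, no restriction $s|_{E_v}$ has a simple zero, and the same holds after a small regluing. We show that $s$ has no zeros at all.

Suppose that $s(q)=0$, where $q\in E_v$ is not a node of $|W|$. Use Lemma \ref{lem:move} to arrange $\dot s(q)\ne0$. By the implicit function theorem, the zeros of $s_\tau|_{E_v}$ near $q$ are given by an equation $\tau=\psi(y)$. Here $\psi(0)=0$, and $\psi\not\equiv0$ because $s$ is regular. For small $y_0\ne0$ we have $\psi'(y_0)\ne0$. So $y_0$ is a simple zero of $s_{\psi(y_0)}|_{E_v}$, a contradiction. Thus $s$ can vanish only at nodes of $|W|$, and this conclusion applies equally to every $s_\tau$ with $\tau$ small.

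Suppose that $s$ vanishes at a node $q\in E_v$, and let $k\ge2$ be the order of $s|_{E_v}$ at $q$. The residue condition in Lemma \ref{lem:move} is a single linear equation. It is therefore satisfied by some $\sigma=(c_0+c_1y)e$ with $(c_0,c_1)\ne(0,0)$. For the resulting family and small $\tau\ne0$, the section $s_\tau|_{E_v}$ has order at most $1$ at $q$. By Rouch\'e's theorem it has $k$ zeros near $q$, counted with multiplicity. One of them is not a node, a contradiction.

So $s$ and $t$ vanish nowhere, and $\calM|_W\cong\omega_W\cong\calO_W$. For $h\in H^0(\calO_W)$, Lemma \ref{lem:key} gives
\[
0=[hs,t]_\theta-h[s,t]_\theta=(1-m)(\theta h)\,st .
\]
Thus $x\partial_x$ and $y\partial_y$ annihilate $h$, and $h$ is constant.

\smallskip
\emph{Step 3: proof of (3).}
By (1), $\calM^2|_W\otimes\omega_W^{-1}$ is torsion. By \S\ref{ss:roots} and steadiness, it suffices to prove (3) after finitely many small regluings.

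Call a node $q\in E_v\cap E_w$ of $|W|$ \emph{bad} if $g\in(x^{W_v},y^{W_w})$. At a bad node, $\Res_{q,v}(\sigma t)=0$ for every $\sigma$. So a small regluing achieves $s(q)\ne0$, and then $t(q)\ne0$ by Step 1. Now $q$ is not bad. Nodes that were not bad remain so, as this is an open condition. Hence we may assume that there are no bad nodes.

Let $s'=f'e$ be any section of $\calM|_W$. Lemma \ref{lem:key} and (1) give $g\,\theta f'=f'\,\theta g$. Thus $f'/g$ is constant on each punctured branch of $W$ at any point $q$. If there is one branch, we get $f'=cg$ in $\calO_{W,q}$ for a constant $c$. At a node we get
\[
f'\equiv c_vg\pmod{x^{W_v}},\qquad f'\equiv c_wg\pmod{y^{W_w}}.
\]
Then $(c_v-c_w)g\in(x^{W_v},y^{W_w})$. Since the node is not bad, $c_v=c_w$, and again $f'=cg$.

For $s'=s$ the constants are nonzero. So $s$ and $t$ define the same Cartier divisor on $W$, and $\calM|_W\cong\calM^\vee|_W$. For arbitrary $s'$ it follows that $s'/s$ is locally constant, hence constant.
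\end{proof}

\begin{lemma}\label{lem:parity}
Let $\calM$ be a line bundle on $W$ with $\calM^2\cong\omega_W$. Write $W=2D+R$, with $D\geq0$ integral and $R$ reduced or zero. Then $\calM(-D)|_R$ is a square root of $\omega_R$, and
\[
h^0(W,\calM)\equiv h^0(R,\calM(-D))+\tfrac18(W^2-R^2)\pmod 2 .
\]
If the link is a rational homology sphere, then $h^0(R,\calM(-D))=0$.
\end{lemma}
\begin{proof}
The first assertion is adjunction. For the congruence we use the construction of \cite{Mu}. Choose a transversal cut at a smooth point of $E$ on each component of $|W|$, and let $\Delta$ be a large multiple of their sum. The sum of the residues of a product is a nondegenerate symmetric form on $V=H^0(\calM(\Delta)/\calM(-\Delta))$. The subspaces
\[
U_1=H^0(\calM(\Delta)),\qquad U_2=H^0(\calM/\calM(-\Delta))
\]
are isotropic of dimension $\frac12\dim V$, and $U_1\cap U_2=H^0(\calM)$. On maximal isotropic subspaces, the quantity $d(U,U')=\dim U/(U\cap U')$ is additive modulo $2$.

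Consider the subsheaves $\calN=\calM(-D-R)|_D$ and $\calN'=\calM(-D)|_{D+R}$ of $\calM$. The construction of $V$, applied to them, gives subspaces $N\subset N^\perp\subset V$ with $\dim N=2(\Delta,D)$. Since $\Delta$ is large, $U_i\cap N$ and $U_i\cap N^\perp$ are the spaces $U_i$ of $\calN$ and of $\calN'$. The subspaces $U_i'=(U_i\cap N^\perp)+N$ are maximal isotropic, and $U_i'/N$ is the space $U_i$ of $\calN'/\calN=\calM(-D)|_R$. Hence
\[
\dim(U_1'\cap U_2')=2(\Delta,D)+h^0(R,\calM(-D)).
\]
Moreover $d(U_i,U_i')=\dim N-\dim(U_i\cap N)$. This equals $(\Delta,D)-\chi(\calN)$ for $i=1$, and $(\Delta,D)$ for $i=2$. The congruence follows, because $\chi(\calN)=-\frac12(D,D+R)=-\frac18(W^2-R^2)$.

If the link is a rational homology sphere, then $R$ is a forest of rational curves. All its valencies are even, since $\omega_R$ has a square root. So $R$ is a disjoint union of smooth rational curves, and $\calM(-D)$ has degree $-1$ on each.
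\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
Each $W$ counted by $\eps_\calL(l)$ gives a subsheaf $\calL(W-l)|_W$ of $\calL|_l$ with a nonzero section. These subsheaves have disjoint supports, so $h^0(l,\calL)\ge\eps_\calL(l)$. The inequality follows from \eqref{eq:RR}.

Let $\tX$ be generic, and choose $l$ as in Lemma \ref{lem:coh}. It suffices to prove $h^0(l,\calL)\le\eps_\calL(l)$, and we may assume $h^0(l,\calL)\neq0$. Choose a maximal $a$ with $0\le a\le l$ and $H^0(l-a,\calL(-a))=H^0(l,\calL)$. Put $\calM=\calL(-a)$, which has type $(m,A-a)$. By maximality, $\calM|_{l-a}$ has a regular section.

Let $W$ be a connected component of $l-a$. Then $\calM^\vee|_W=(\omega_l\otimes\calL^{-1})|_W$ also has a regular section, so Proposition \ref{prop:core} applies. On $\overline{|W|}$ we have $A-a=mW$ and $l-a=W$, and therefore $l-A=(1-m)W$. Thus $W$ is a connected component of $(l-A)/(1-m)$, and $\calL(W-l)|_W=\calM|_W$. By the proposition and Lemma \ref{lem:minell}, $W$ is counted by $\eps_\calL(l)$, and $h^0(W,\calM)=1$. Summing over $W$ gives $h^0(l,\calL)\le\eps_\calL(l)$.

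For the last paragraph of the theorem, let $W>0$ be any integral connected component of $(l-A)/(1-m)$, and put $\calM=\calL(W-l)|_W$. Since $A+W-l=mW$ on $\overline{|W|}$, \eqref{eq:type} gives $\calM^n\cong\omega_W^{nm}$. If $W$ is minimally elliptic, then $\calM^n$ is trivial by Lemma \ref{lem:minell}. If $m=\frac12$, then $\calM^2\otimes\omega_W^{-1}$ is torsion. The assertions now follow from \S\ref{ss:roots}, Lemma \ref{lem:parity}, and the invariance of the parity of a theta characteristic in families of nodal curves \cite{Mu,Ha}.
\end{proof}

\section{Plurigenera of generic singularities}

We use Laufer's theorem that a singularity is minimally elliptic if and only if it is Gorenstein with $p_g=1$ \cite{La77}. We also use that, for $m\geq1$, a section of $\calO(mK)$ on $\tX\setminus E$ has poles bounded by $mZ_K$. Indeed, if $S$ is the exceptional part of its divisor, then $(S+mZ_K,E_v)\le0$ for all $v$, so $S+mZ_K\geq0$.

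Fix an integer $m\ge2$ and put $\mu=\min_{u\in L}\chi(mZ_K+u)$. The next lemma shows that the correction term does not lower this minimum.

\begin{lemma}\label{lem:nocorr}
Assume that the singularity is not minimally elliptic. Suppose that $u\in L$ has $k$ connected components of the form $-(m-1)W_i$, with $W_i$ minimally elliptic. Then $\chi(mZ_K+u)\ge\mu+k$.
\end{lemma}
\begin{proof}
Let $\pi:\tX\to X_0$ be the map to the minimal resolution. Let $\chi_0$ be the Riemann--Roch function of $X_0$, and let $K_0$ be its canonical class, viewed as a rational cycle. It is nef. Let $F_j$ be the total transforms of the exceptional curves of the blow-ups composing $\pi$. Then $-Z_K=\pi^*K_0+\sum_jF_j$. Any $z\in L'$ can be written as $\pi^*\pi_*z+\sum_jn_jF_j$ with $n_j\in\Z$, and
\begin{equation}\label{eq:push}
\chi(z)=\chi_0(\pi_*z)+\tfrac12\sum_jn_j(n_j+1)\ \ge\ \chi_0(\pi_*z).
\end{equation}
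It follows that $C_i=\pi_*W_i$ satisfies $\chi_0(C_i)\le0$. Also $C_i\neq0$, since otherwise \eqref{eq:push} would give $W_i\le0$.

Put $C=\sum_iC_i$ and write $\pi_*u=-(m-1)C-u_-+u_+$. Here $C_1,\dots,C_k,u_-,u_+$ are effective, and no two of them share a component. Let $z=-mK_0-(m-1)C-u_-$. Then
\[
\chi_0(z+u_+)-\chi_0(z)=-\tfrac12u_+^2+(m-\tfrac12)(K_0,u_+)+((m-1)C+u_-,u_+)\ge0 .
\]
Hence $\chi(mZ_K+u)\ge\chi_0(z)$.

Let $G$ be the reduced sum of the exceptional curves that meet $C$ and do not lie in $|C+u_-|$. Then $\chi_0(G)$ is at most the number of these curves, which is at most $(C,G)$. Therefore
\begin{align*}
\chi_0(z-C-G)-\chi_0(z)&=\chi_0(C+G)-(m-1)(K_0+C,C+G)-(u_-,C+G)\\
&\le(2m-1)\chi_0(C)-(m-1)(C,G)-(C,u_-)\\
&\le\sum_i\big(2\chi_0(C_i)-(C_i,\ C-C_i+G+u_-)\big).
\end{align*}
We have $\chi_0(z-C-G)\ge\mu$, because $\pi^*(z-C-G)\in mZ_K+L$. So the lemma holds if every summand is negative. The exceptional curve of $X_0$ is connected. Hence a summand can vanish only if $k=1$, $C$ has full support, and $\chi_0(C)=0$.

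In this remaining case put $W=W_1$. By \eqref{eq:push}, its coefficients $n_j$ lie in $\{0,-1\}$. So $W-Z_K=\pi^*(K_0+C)+F$, where $F\ge0$ is contracted by $\pi$. Intersect with the strict transforms of the curves of $X_0$. They lie in $|W|$ and $\omega_W$ is trivial, so $K_0+C$ has nonpositive degree on every exceptional curve. Since $(K_0+C,C)=0$, we get $C=-K_0$ and $Z_K\le W$.

By the pole bound and the vanishing of $H^1(\tX,\Omega^2)$,
\[
H^0(\tX\setminus E,\Omega^2)/H^0(\tX,\Omega^2)=H^0(\omega_W).
\]
Lemma \ref{lem:minell} now gives $p_g=1$, and a $2$-form whose polar divisor on $X_0$ is exactly $C=-K_0$. This form has no zeros. So the singularity is minimally elliptic, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pluri}]
For $A\in L$ put $\calL_A=\calO_{\tX}(mK+A)$ and $\nu(A)=\chi(mZ_K-A)-h^1(\tX,\calL_A)$. Fix a large cycle $Y$. By the pole bound, $H^0(\tX,\calL_Y)=H^0(\tX\setminus E,\calO(mK))$. For $A\le Y$, the cohomology sequence of $\calL_A\subset\calL_Y$ gives
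\begin{equation}\label{eq:nu}
\dim H^0(\tX\setminus E,\calO(mK))/H^0(\tX,\calL_A)=\nu(A)-\nu(Y).
\end{equation}
Let $A$ be $0$, $(m-1)E$ or $Y$. By Grauert--Riemenschneider vanishing, there is a large $Z$, depending only on $\calt$, $m$ and $Y$, with $h^1(\tX,\calL_A)=h^1(Z,\calL_A)$. Genericity in the corollary refers to these three pairs $(Z,\calL_A)$. Theorem \ref{th:B}, with $l=u+A$, gives
\[
\nu(A)=\min_{u\ge-A}\{\chi(mZ_K+u)-\eps_{\calL_A}(u+A)\}.
\]
If $W$ is counted here, then $u=-(m-1)W$ on $|W|$. The condition $W\le l$ then says that $mW\le A$ on $|W|$. This is impossible for $A=0$ and for $A=(m-1)E$, so in these cases the correction term is zero.

It remains to show that $\nu(Y)=\mu-\iota$. If the singularity is not minimally elliptic, this follows from Lemma \ref{lem:nocorr}. If it is, then $Z_K\in L$, $\mu=0$, and $\calL_{mZ_K}$ is trivial. So \eqref{eq:nu} gives $\nu(Y)=\nu(mZ_K)=-p_g=-1$.
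\end{proof}

\end{document}
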